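# Local Baths and the Existence of Independent Collective Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal magnetization noise is often modeled by giving each normal mode its own damping and its own independent noise. Bertram and Wang derived this picture from local baths for two grains with well separated frequencies. Here a necessary and sufficient condition is proved for any number of grains with arbitrary linearized interactions and weakly coupled local baths. An explicit number $\nu$ measures the damping between modes whose detuning is comparable to the linewidth. Up to weak-coupling corrections, the smallest error attainable by any set of independent modes lies between multiples of $\nu$ and $\nu^{1/2}$. Both exponents are sharp, and the constants are independent of the number of grains and of the level spacings. The error made by using the undamped normal modes is determined up to a constant factor. With Gilbert baths, every magnet has accurate independent modes in mean square at all couplings outside a set of bounded logarithmic length. Applications to grain pairs and infinite films are discussed.

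## I. Introduction

In the collective model of magnetization noise, a magnet near equilibrium is treated as a set of independent damped oscillators [1]. Bertram and Wang [2] asked whether this model follows from physically local relaxation. They eliminated the baths of two grains and made Markov and rotating-wave approximations, obtaining independent normal modes with uncorrelated thermal forces. Their argument requires the frequency gap to be large, and it gives no error estimate. The gap condition fails in a large sample, where many modes lie within one linewidth.

The older alternative is the Landau-Lifshitz-Gilbert (LLG) equation with an independent thermal field in each cell [3,4]. A similar choice between global and local equations has been studied at length for open quantum systems [5–9]. Rigorous results there bound the error of a prescribed approximation from above. In vibration theory, exact decoupling is characterized by a vanishing commutator [10]. Neither kind of result decides whether a large magnet is close to *some* system of independent modes.

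That question is answered here, with no assumption on the level spacings. Modes far apart in frequency decouple by averaging. Modes much closer than a linewidth can be recombined into new independent modes, even when they form a continuum. Only intermediate detunings obstruct independence, and their effect is bounded from both sides.

Section II gives the model and defines the error. Section III reduces the exact dynamics to an $N\times N$ matrix. Section IV derives the three main results. Section V treats examples and compares the results with earlier work. One calculation is placed in Appendix I.

## II. N Interacting Grains with Local Thermal Baths

Let $m_j\in\mathbb R^2$ be the transverse magnetization of grain $j$, and let $m=(m_1,\dots,m_N)$. In units of $M_sV/\gamma$ the energy is

$$E=\tfrac12 m^THm+\tfrac12\sum_{j,k}\omega_{jk}\,|b_{jk}+g_{jk}m_j|^2 .\tag{1}$$

The symmetric matrix $H$ contains anisotropy, exchange and magnetostatics. We assume only that $0<\omega_-\le H\le\omega_+$. Each $b_{jk}\in\mathbb R^2$ is a bath oscillator, and $g_{jk}$ is a real $2\times2$ matrix. Scalar $g_{jk}$ gives the model of [2], once a local quadratic term is absorbed into the anisotropy.

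Let $J$ act as $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ on each pair of components. The motion is $\dot m=J\,\partial E/\partial m$, $\dot b=J\,\partial E/\partial b$. Solving for $b_{jk}+g_{jk}m_j$ gives exactly

$$\dot m=J\Big[Hm+\int_0^tK(t-s)\dot m(s)\,ds+h(t)\Big].\tag{2}$$

Here $K$ is block diagonal, with $K_j(t)=\sum_k\omega_{jk}g_{jk}^Te^{\omega_{jk}Jt}g_{jk}$. In the Gibbs state the Gaussian field $h$ is independent of $m(0)$, and $\langle h(t)h(s)^T\rangle=\tilde TK(t-s)$ with $\tilde T=\gamma k_BT/M_sV$.

We pass to a continuum of bath frequencies and choose $\alpha,\tau$ such that

$$\int_0^\infty\|K\|\,dt\le\alpha,\qquad \int_0^\infty t\|K\|\,dt\le\alpha\tau .$$

The damping scale and the weak-coupling parameter are

$$\eta=\alpha\omega_+,\qquad \theta=\eta\,(\tau+1/\omega_-).\tag{3}$$

*Gilbert baths* are the limit $\tau=0$, in which the memory term is $\alpha_j\dot m_j$ with $0\le\alpha_j\le\alpha$.

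Put $x=(H/\tilde T)^{1/2}m$. This is a stationary Gaussian process with unit covariance. Its law is fixed by

$$C(t)=\langle x(t)x(0)^T\rangle,$$

and the Cauchy-Schwarz inequality gives $\|C(t)\|\le1$.

An *independent-mode model* has the form $x=\sum_k(c_ku_k+c_k^*u_k^*)$, where $u_1,u_1^*,\dots,u_N,u_N^*$ is any orthonormal basis of $\mathbb C^{2N}$, and

$$\dot c_k+\eta_kc_k=-i\omega_k'c_k+f_k(t),\qquad \langle f_k(t)f_l^*(t')\rangle=2\eta_k\delta_{kl}\delta(t-t').\tag{4}$$

The noises are circular and $\eta_k\ge0$. Orthonormality means that the energy is a sum over modes, as in [2]. The correlation matrix $C_0(t)$ of such a model is a normal contraction.

We use two norms for an $n\times n$ matrix. The operator norm $\|Z\|=\|Z\|_\infty$ tests the worst observable. The norm $\|Z\|_2=(n^{-1}\operatorname{tr}Z^\dagger Z)^{1/2}$ is a root mean square per degree of freedom. For $p=2,\infty$ we have $\|Z\|_p\le\|Z\|$ and $\|PZQ\|_p\le\|P\|\,\|Z\|_p\|Q\|$. A star denotes complex conjugation.

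The best error over $\kappa\ge1$ damping times is

$$\Delta_p(\kappa)=\inf_{C_0}\ \sup_{0\le t\le\kappa/\eta}\|C(t)-C_0(t)\|_p .\tag{5}$$

Throughout, $a\lesssim b$ and $a=O(b)$ refer to absolute constants. We assume $\theta\le1/2$, since otherwise the results are trivial.

## III. Mode Dynamic Equations

The first task is to remove memory and counter-rotating terms with errors independent of $N$. Let $A=H^{1/2}JH^{1/2}$, which is antisymmetric, and let $v=H^{-1/2}\dot C$. Equation (2) gives

$$v=JH^{1/2}C+JK*v,$$

where $*$ between two functions denotes convolution. Since $\alpha\le\theta\le1/2$, it follows that

$$\|v\|\le2\omega_+^{1/2},\qquad \|v-JH^{1/2}C\|\le2\alpha\omega_+^{1/2},\qquad \|\dot C-AC\|\le2\eta .$$

Substituting for $v$ in the convolution gives $\dot C=AC-M*C+O(\alpha\eta)$, with $M=H^{1/2}J^TKJH^{1/2}$. The bound on $\dot C-AC$ also gives $\|C(t-s)-e^{-sA}C(t)\|\le2\eta s$. Therefore

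$$\dot C=(A-\tilde R)C+r,\qquad \tilde R=\int_0^\infty M(s)e^{-sA}ds,\qquad \|r(t)\|\le2\eta\theta+\rho(t).\tag{6}$$

Here $\|\tilde R\|\le\eta$, and $\rho(t)=\omega_+\int_t^\infty\|K\|\,ds$ satisfies $\int_0^\infty\rho\,dt\le\theta$.

The undamped modes obey $Ae_k=-i\omega_ke_k$ with $\omega_-\le\omega_k\le\omega_+$. Let $W$ be the unitary matrix with columns $e_1,\dots,e_N,e_1^*,\dots,e_N^*$, and put $\omega=\operatorname{diag}(\omega_k)$. The diagonal blocks of $W^\dagger\tilde RW$ are $R$ and $R^*$, where

$$R_{kl}=\sum_j\psi_{kj}^\dagger\Big[\int_0^\infty K_j(s)e^{i\omega_ls}ds\Big]\psi_{lj},\qquad \psi_k=JH^{1/2}e_k .\tag{7}$$

We have $\operatorname{Re}R_{kk}\ge0$, because the power spectrum of $h$ is nonnegative. For the model of [2], these diagonal elements reproduce its damping rates up to a factor $\pi$. Define

$$L=i\omega+R,\qquad \|R\|\le\eta .$$

Let $R_o$ be the off-diagonal block part of $W^\dagger\tilde RW$, with upper block $R_{+-}$. Let $Y$ be the off-diagonal block matrix whose upper block is $-i\int_0^\infty e^{-s\omega}R_{+-}e^{-s\omega}ds$ and whose lower block is its complex conjugate. Then $i[\omega\oplus(-\omega),Y]=R_o$ and $\|Y\|\le\theta/2$.

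In the equation for $F=(1+Y)W^\dagger CW$, the term $R_o$ is replaced by $[R\oplus R^*,Y]-YR_o=O(\eta\theta)$. Hence

$$\dot F=-(L\oplus L^*)F+O(\eta\theta+\rho),\qquad F=W^\dagger CW+O(\theta).\tag{8}$$

This yields the comparison estimate used below. Suppose that $N\times N$ matrices $B$ and $X$ satisfy

$$\|X\|\le2,\qquad \|X\|_p\lesssim\varepsilon,\qquad \|(1+X)L-B(1+X)\|_p\lesssim\eta\varepsilon .\tag{9}$$

Then $F_1=(1+X\oplus X^*)F$ differs from $W^\dagger CW$ by $O(\varepsilon+\theta)$ in the $p$-norm. It solves $\dot F_1=-(B\oplus B^*)F_1$ up to a source of $p$-norm $O(\eta\varepsilon+\eta\theta+\rho)$. Duhamel's formula gives

$$\big\|W^\dagger C(t)W-e^{-tB}\oplus e^{-tB^*}\big\|_p\lesssim(\varepsilon+\theta)\Big[\sup_{s\le t}\|e^{-sB}\|+\eta\int_0^t\|e^{-sB}\|\,ds\Big].\tag{10}$$

If $B$ is normal, with eigenvalues $\eta_k+i\omega_k'$ and $\eta_k\ge0$, it defines a model (4). The bracket is then at most $1+\eta t$, and also at most $1+\eta/\min_k\eta_k$.

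Taking instead $B=L$ and $X=0$ gives

$$W^\dagger C(t)W=e^{-tL}\oplus e^{-tL^*}+O(\theta),\qquad 0\le t\le1/\eta .\tag{11}$$

## IV. Independent Stochastic Dynamics

### A. Existence of independent modes

Write $L=i\Omega+\Gamma$ with $\Omega$ and $\Gamma$ Hermitian. Thus $\Omega$ includes the frequency shifts caused by the baths, and $\|\Gamma\|\le\eta$. With $\Gamma(s)=e^{i\Omega s}\Gamma e^{-i\Omega s}$, define

$$\bar\Gamma=\frac\eta2\int_{-\infty}^\infty e^{-\eta|s|}\Gamma(s)\,ds,\qquad X=-\frac12\int_{-\infty}^\infty\operatorname{sgn}(s)\,e^{-\eta|s|}\Gamma(s)\,ds .\tag{12}$$

In an eigenbasis of $\Omega$, with $\Omega_{kl}=\Omega_k-\Omega_l$,

$$\bar\Gamma_{kl}=\frac{\eta^2\,\Gamma_{kl}}{\eta^2+\Omega_{kl}^2},\qquad X_{kl}=\frac{-i\,\Omega_{kl}\Gamma_{kl}}{\eta^2+\Omega_{kl}^2}.\tag{13}$$

The quantity that controls the problem is

$$\nu_p=\|X\|_p\le1 .$$

The weight in $X_{kl}$ is small both for $|\Omega_{kl}|\gg\eta$ and for $|\Omega_{kl}|\ll\eta$. From (13),

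$$i[\Omega,X]=\Gamma-\bar\Gamma,\qquad [\Omega,\bar\Gamma]=i\eta^2X .\tag{14}$$

The same matrix $X$ therefore removes the rapidly rotating part of the damping and measures the commutator that remains. For $\bar L=i\Omega+\bar\Gamma$, the first identity gives

$$(1+X)L-\bar L(1+X)=X\Gamma-\bar\Gamma X ,\tag{15}$$

whose $p$-norm is at most $2\eta\nu_p$. It remains to replace $\bar L$ by a normal matrix $B$.

For $p=\infty$ we use the Kachkovskiy-Safarov form [11] of Lin's theorem [12]:

*For Hermitian matrices $P,Q$ of any size, there are commuting Hermitian matrices $P',Q'$ with $\|P-P'\|+\|Q-Q'\|\le c\,\|[P,Q]\|^{1/2}$, where $c$ is an absolute constant.*

Apply this to $\Omega$ and $\bar\Gamma$. By (14) we obtain a normal $B=i\Omega'+\Gamma'$ with $\|B-\bar L\|\lesssim\eta\nu_\infty^{1/2}$. So (9) holds with $\varepsilon=\nu_\infty^{1/2}$.

For $p=2$ there is an explicit construction. Fix $0<s\le1$ and cut the frequency axis into intervals of length $s\eta$, with a uniformly random offset. Let $\Omega'$ replace each $\Omega_k$ by the midpoint of its interval. Let $\Gamma'$ keep only the elements of $\bar\Gamma$ within each interval. These two matrices commute.

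A pair $k,l$ is separated with probability $\min(1,|\Omega_{kl}|/s\eta)$. Some offset therefore gives a normal $B=i\Omega'+\Gamma'$ with

$$\|B-\bar L\|_2\le\eta\,(s/2+d_s),\qquad d_s^2=\frac1N\sum_{k,l}\frac{|\bar\Gamma_{kl}|^2}{\eta^2}\min\Big(1,\frac{|\Omega_{kl}|}{s\eta}\Big).\tag{16}$$

By (13) and Cauchy-Schwarz, $d_s^2\le\nu_2/s$. Choosing $s=\nu_2^{1/3}$ gives (9) with $\varepsilon=\nu_2^{1/3}$. If $\nu_2=0$, then $\bar L$ is already normal.

Some rates $\eta_k$ of $B$ may be negative. In both constructions $\|\Gamma'\|\lesssim\eta$, so (10) places $e^{-B/\eta}\oplus e^{-B^*/\eta}$ within $O(\varepsilon+\theta)$ of a contraction. Mirsky's inequality [13] states that the difference between the ordered singular values of two matrices is bounded, in either norm, by the difference of the matrices. Since $e^y-1\ge y$, the negative part of $\Gamma'$ has $p$-norm $O(\eta(\varepsilon+\theta))$.

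We set the negative rates to zero. This preserves (9), with $\varepsilon+\theta$ in place of $\varepsilon$. Equation (10) now gives $\Delta_p(\kappa)\lesssim\kappa(\varepsilon+\theta)$.

Suppose in addition that $\|C(\kappa/\eta)\|\le1/2$. Apply Mirsky's inequality at $t=\kappa/\eta$, using $e^{-y}-\frac12\ge\frac12(\ln2-y)$. It shows that raising all rates to at least $(\eta/\kappa)\ln2$ changes $B$ by $O(\eta(\varepsilon+\theta))$ in the $p$-norm. The bracket in (10) is then $O(\kappa)$ for all times.

For the converse, define

$$\xi_p=\sup_{0\le t\le1/\eta}\|C^TC-CC^T\|_p .\tag{17}$$

The matrix $CC^T$ is the covariance of the best prediction of $x(t)$ from $x(0)$. The matrix $C^TC$ is that of the best estimate of $x(0)$ from $x(t)$. Every $C_0(t)$ is a normal contraction, so $\xi_p\le4\Delta_p(\kappa)$. Appendix I proves that $\nu_p\lesssim\xi_p+\theta$. We have shown the following.

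**Result 1.** *For every $N$, every $H$, all baths satisfying the conditions of Section II, and every $\kappa\ge1$,*

$$\nu_\infty\lesssim\Delta_\infty(\kappa)+\theta,\qquad \Delta_\infty(\kappa)\lesssim\kappa\,(\nu_\infty^{1/2}+\theta),$$
$$\nu_2\lesssim\Delta_2(\kappa)+\theta,\qquad \Delta_2(\kappa)\lesssim\kappa\,(\nu_2^{1/3}+\theta).\tag{18}$$

*If $\|C(\kappa/\eta)\|\le1/2$, each upper bound is achieved by one model (4) for all $t\ge0$.*

Thus, along any sequence of magnets with $\theta\to0$ and fixed $\kappa$, independent modes become exact if and only if $\nu_p\to0$. The lower bounds use only the normality of $C_0(t)$. They remain valid if each mode in (4) is given an arbitrary memory.

### B. The undamped normal modes

The prescription of [2] uses the undamped modes $e_k$. Including the frequency shifts, it corresponds to $B_0=i\omega+R_0$, where $R_0$ is the diagonal part of $R$. Denote its error over $0\le t\le\kappa/\eta$ by $\Delta_p^0(\kappa)$.

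Put $V=R-R_0$ and

$$Z=\mathcal SV=\int_0^\infty e^{-\eta s}e^{-i\omega s}Ve^{i\omega s}ds,\qquad Z_{kl}=\frac{V_{kl}}{\eta+i(\omega_k-\omega_l)},\qquad \zeta_p=\|Z\|_p .\tag{19}$$

The map $\mathcal S$ has norm at most $1/\eta$ for either $p$, so $\|Z\|\le2$. Since $\eta Z+i[\omega,Z]=V$,

$$(1+Z)L-B_0(1+Z)=\eta Z-[R_0,Z]+ZV .$$

Hence (9) holds with $Z$ in place of $X$ and $\varepsilon=\zeta_p$.

Conversely, let $G(t)=e^{-tL}e^{tB_0}-1$. By (11), $\|G(t)\|_p\lesssim\Delta_p^0(1)+\theta$ for $t\le1/\eta$. Differentiation gives

$$V=-\dot G-i[\omega,G]-RG+GR_0 .$$

Average this over $0\le t\le1/\eta$ and apply $\mathcal S$. Since $\mathcal S(i[\omega,G])=G-\eta\,\mathcal SG$, we find $\zeta_p\le5\sup_{t\le1/\eta}\|G(t)\|_p$. This proves the following.

**Result 2.** *For $p=2,\infty$,*

$$\zeta_p\lesssim\Delta_p^0(\kappa)+\theta,\qquad \Delta^0_p(\kappa)\lesssim\kappa\,(\zeta_p+\theta).\tag{20}$$

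*The upper bound holds for all times if every $\operatorname{Re}R_{kk}\ge\eta/\kappa$.*

In mean square, the gap condition of [2] is therefore replaced by the necessary and sufficient condition that

$$\zeta_2^2=\frac1N\sum_{k\ne l}\frac{|R_{kl}|^2}{\eta^2+(\omega_k-\omega_l)^2}\tag{21}$$

be small.

### C. Dependence on the coupling strength

Fix $H$ and consider Gilbert baths $\alpha_j=\alpha a_j$, with fixed $0\le a_j\le1$. Then $R$ is Hermitian, so $\Omega=\omega$. Also $\Gamma=\eta\hat\Gamma$, where $\hat\Gamma$ is independent of $\alpha$ and $\|\hat\Gamma\|\le1$. Equations (13) and (16) give

$$\nu_2^2+d_s^2=\frac1N\sum_{k,l}|\hat\Gamma_{kl}|^2\,\phi\Big(\frac{|\omega_k-\omega_l|}{\eta}\Big),\qquad \phi(u)=\frac{u^2+\min(1,u/s)}{(1+u^2)^2}.$$

Terms with $\omega_k=\omega_l$ vanish, and $\int_0^\infty\phi(u)\,du/u\le2+\ln(1/s)$. Therefore

$$\int_0^\infty(\nu_2^2+d_s^2)\,\frac{d\alpha}{\alpha}\le2+\ln(1/s).$$

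Wherever $\nu_2^2+d_s^2\le s^2$, equations (15) and (16) give (9) with $\varepsilon=s$. Markov's inequality then yields the following.

**Result 3.** *For every magnet with Gilbert baths and every $0<s<1$, the bound $\Delta_2(\kappa)\lesssim\kappa(s+\theta)$ holds for all $\alpha$ outside a set $\mathcal E$ with*

$$\int_{\mathcal E}\frac{d\alpha}{\alpha}\le\frac{2+\ln(1/s)}{s^2}.\tag{22}$$

This bound is independent of $N$, of the interactions and of the placement of the baths.

## V. Discussion

The examples use Gilbert baths and a circularly symmetric energy $H=\mathsf H\otimes1_2$. In the grain basis, (7) becomes

$$L=i\mathsf H+\mathsf H^{1/2}\operatorname{diag}(\alpha_j)\,\mathsf H^{1/2}.$$

**Two grains.** Take two identical exchange-coupled grains, with mode frequencies $\omega_0$ and $\omega_0+\delta$. Let $g=|\Gamma_{12}|=\frac12|\alpha_1-\alpha_2|\sqrt{\omega_0(\omega_0+\delta)}$. In both norms,

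$$\nu=\frac{g\,\delta}{\eta^2+\delta^2},\qquad \zeta=\frac{g}{\sqrt{\eta^2+\delta^2}} .\tag{23}$$

Let $\omega_0\to\infty$ at fixed $\eta,g,\delta$, so that $\theta\to0$. If only one grain is damped, then $g\to\eta/2$ and there are three regimes.

- For $\delta\gg\eta$, the normal modes of [2] are accurate. Here $\zeta\approx\nu$, so the linear lower bound in (18) is attained.
- For $\delta\ll\eta$, those modes fail, but other independent modes are accurate over a damping time.
- For $\delta=\eta$, we have $\nu=1/4$, and every independent-mode model has an error bounded away from zero.

The exponent $1/2$ is also attained. Choose $\delta=2g\ll\eta$, so that $\nu\le2g^2/\eta^2$. In the same limit, $L$ is a scalar $\lambda$ plus a matrix of norm $2g$ whose square vanishes. Choose $t\in[1/2\eta,1/\eta]$ with $e^{-t\lambda}$ real. Up to $O(\theta)$, $C(t)$ is then a scalar plus a matrix $M_0$ with $M_0^2=0$ and $b=\|M_0\|\ge g/(e\eta)$.

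A normal matrix $S$ at distance $d\le b$ from $M_0$ satisfies

$$(b-d)^2\le\|S\|^2=\|S^2\|\le2bd+d^2 .$$

Hence $d\ge b/4$, and $\Delta_\infty(1)\gtrsim\nu^{1/2}$.

To test Result 3, take $n$ noninteracting pairs, each with one damped grain, and with splittings $4^{-i}\delta$ for $i=1,\dots,n$. By (23), $\nu_2\gtrsim n^{-1/2}$ over a range of $\alpha$ of logarithmic length $n\ln4$. Thus (22) is optimal apart from its logarithm.

**Films with random damping.** On a periodic $d$-dimensional lattice, let

$$\omega_k=\omega_0+2\omega_{ex}\sum_{\mu=1}^d(1-\cos k_\mu).$$

Let the $a_j\in[0,1]$ be independent and identically distributed, with variance $\sigma^2>0$. This includes dilute lossy impurities.

For distinct plane waves, the disorder average of $|R_{kl}|^2$ is $\alpha^2\sigma^2\omega_k\omega_l/N$. As $N\to\infty$, the average of (21) is therefore comparable to

$$\eta\int_0^\infty e^{-\eta t}\,\mathcal J_0(2\omega_{ex}t)^{2d}\,dt ,$$

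where $\mathcal J_0$ is the Bessel function. The constants here depend on $d$, $\omega_{ex}/\omega_0$ and the impurity distribution. The rates $R_{kk}=\alpha\omega_kN^{-1}\sum_ja_j$ are comparable to $\eta$ with probability tending to one.

By Result 2, the root mean square error of the prescription of [2], maximized over all times, has exact order

$$\alpha^{1/2}\quad(d\ge2),\qquad [\alpha\ln(1/\alpha)]^{1/2}\quad(d=1)\tag{24}$$

as $\alpha\to0$. The collective model is valid here although infinitely many modes overlap.

**Graded films.** If $a_j$ changes by at most $1/\ell$ between neighbors, then

$$\nu_\infty\le\frac{\|[\Omega,\Gamma]\|}{\eta^2}\le\frac{2d\,\omega_{ex}}{\eta\ell}.$$

Independent modes therefore exist for all observables once $\ell$ greatly exceeds the spin-wave decay length $\omega_{ex}/\eta$. This conclusion requires neither a spectral gap nor weak exchange.

**A half-damped film.** Let $a_j=1$ for $j_1>0$ and $a_j=0$ otherwise, and take $N\to\infty$. Choose a fixed normalized wave packet $\chi$ whose Fourier transform is smooth and supported in $0<k_1<\pi$. Its group velocity points into the damped half.

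By nonstationary phase, $\chi^\dagger\Gamma(s)\chi/\alpha$ tends to $\chi^\dagger\mathsf H\chi$ as $s\to+\infty$ and to zero as $s\to-\infty$. Equation (12) then gives

$$\liminf_{\alpha\to0}\nu_\infty\ge\frac{\omega_-}{2\omega_+}.$$

No independent-mode model describes all observables of this film, however weak the damping.

**Relation to earlier work.** Equation (2) is a local LLG equation with memory, of the kind derived in [14,15] by the standard elimination of oscillator baths [16]. Equation (6) is its Redfield form. The local and collective descriptions are thus compatible, and Results 1 and 2 say when the second approximates the first. The diagonal rates for nonuniform Gilbert damping are known from perturbation theory [17].

The comparison of off-diagonal damping with frequency separation goes back to Hasselman [18]. Veselić [19] gives perturbation bounds for modal approximations, including clustered ones. Frequency clustering is also used by Trushechkin [7], and spectral cutting in the mean-square norm by Filonov and Kachkovskiy [20]. The transformations $1+X$, $1+Y$ and $1+Z$ are of Schrieffer-Wolff type. The upper bound in Result 2 uses the same averaging mechanism as Burgarth et al. [8].

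The recent bounds in [8,9] cover general finite quantum systems, but they are one-sided and concern prescribed generators. The time-uniform bound of [9] also has dimension-dependent constants. For linear dynamics, the present work adds matching lower bounds, constants independent of size, optimization over all independent modes, and the universal estimate (22).

The analysis is restricted to small oscillations and small $\theta$. The all-time bounds grow with the relaxation time through $\kappa$. The exponent $1/3$ for $\Delta_2$ is not claimed to be optimal.

## VI. Conclusion

Weak local baths produce independent collective modes precisely when the damping between modes detuned by about one linewidth is small. This criterion holds for any number of grains and any spectrum, and its worst-case error exponents are sharp. The undamped modes used by Bertram and Wang are accurate precisely when $\zeta_p$ is small. In mean square this includes infinite films with random local damping. In other systems the modes must be chosen differently, and in some no accurate choice exists.

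## Appendix I

We prove $\nu_p\lesssim\xi_p+\theta$. Choose units with $\eta=1$, and let $U(t)=e^{-tL}$. Then $\|U(t)^{\pm1}\|\le e^t$. By (11),

$$\xi'=\sup_{0\le t\le1}\|[U^\dagger,U]\|_p\lesssim\xi_p+\theta .$$

For general $t>0$, write $U(t)=U(t/n)^n$ with $n=\lceil t\rceil$. Expanding the commutator into $n^2$ terms gives

$$\|[U(t)^\dagger,U(t)]\|_p\le(1+t)^2e^{2t}\xi' .$$

Define

$$P=4\int_0^\infty e^{-4t}U^\dagger U\,dt,\qquad Q=4\int_0^\infty e^{-4t}UU^\dagger dt,$$

and put $S=(P+Q)/2$ and $D=(P-Q)/2$. The matrices $P,Q,S$ lie between $2/3$ and $2$. Hence $\|D\|\le2/3$, and the commutator bound gives $\|D\|_p\lesssim\xi'$.

Integration by parts gives

$$4(P-1)=i[\Omega,P]-\{\Gamma,P\},\qquad 4(Q-1)=-i[\Omega,Q]-\{\Gamma,Q\},$$

where braces denote the anticommutator. Subtracting and adding,

$$i[\Omega,S]=4D+\{\Gamma,D\},\qquad \{S,\Gamma\}=4(1-S)+i[\Omega,D].\tag{25}$$

The first equation gives $\|[\Omega,S]\|_p\le6\|D\|_p$.

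The inverse of the map $\{S,\cdot\}$ is $\mathcal TZ=\int_0^\infty e^{-uS}Ze^{-uS}du$, which has norm at most $3/4$. Put $D_1=\mathcal TD$, so that $\|D_1\|\le1/2$ and

$$[\Omega,D]=\{S,[\Omega,D_1]\}+\{[\Omega,S],D_1\}.$$

The second equation in (25) becomes

$$\Gamma=2(S^{-1}-1)+i[\Omega,D_1]+i\,\mathcal T\{[\Omega,S],D_1\}.\tag{26}$$

Let $\mathcal A$ and $\mathcal X$ be the linear maps $\Gamma\mapsto\bar\Gamma$ and $\Gamma\mapsto X$ in (12). Both have norm at most one for either $p$. By (13), for any matrix $Z$,

$$\mathcal XZ=-i\mathcal A[\Omega,Z],\qquad \mathcal X(i[\Omega,Z])=Z-\mathcal AZ .$$

Apply $\mathcal X$ to (26), and use $[\Omega,S^{-1}]=-S^{-1}[\Omega,S]S^{-1}$. The three terms contribute at most $27\|D\|_p$, $\frac32\|D\|_p$ and $\frac92\|D\|_p$. Therefore

$$\nu_p\le33\,\|D\|_p\lesssim\xi_p+\theta .$$
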